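\documentclass[aps,nofootinbib,raggedbottom]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tth}{t_\theta}
\newcommand{\cth}{c_\theta}
\newcommand{\sth}{s_\theta}
\newcommand{\MB}{\mathcal{M}_\Box}
\newcommand{\MT}{\mathcal{M}_\triangle}
\newcommand{\met}{E_T^{\rm miss}}

\begin{document}

\title{Model-wide ceiling on mono-Higgs production
in light singlet fermionic dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound mono-Higgs production at the LHC throughout the light-mediator
region of the singlet fermionic dark matter (SFDM) model, for which two
benchmark rates, $3.33$ and $1.43$~fb, were recently reported. Two exact sum
rules express the production couplings through one coupling limited by
invisible Higgs decays and another limited by the lifetime of the vacuum.
At leading order, the Higgs-pair cross section then never exceeds its
Standard Model value. Its contribution to the mono-Higgs rate at $13$~TeV is
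at most $3.85$~fb, and we construct a thermal relic with a stable vacuum that
attains this value. Associated mediator production adds at most
$0.43~{\rm fb}\times(\sin^2\theta/10^{-3})$ for mediator masses between
$0.73$ and $25$~GeV, where $\theta$ is the scalar mixing angle. For a dark
Yukawa coupling $g_S\geq0.1$, the total is below about $8$~fb, and the signal
lies below the ATLAS limit in each $2b$ region. These bounds use no
cosmological or direct-detection input. We also show that the $1.43$~fb
benchmark is excluded by vacuum decay, and we give a stable replacement.
\end{abstract}

\maketitle

\section{Introduction}

Galactic dynamics, lensing and the cosmic microwave background all point to
a large amount of dark matter (DM), but they do not reveal its particle
identity~\cite{Cirelli}. If DM is a thermal relic, it couples to Standard
Model (SM) particles and may be produced at colliders. It would appear there
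as missing transverse momentum, $\met$, recoiling against a visible object.
A recoiling Higgs boson is of special interest, since it is rarely radiated
by the incoming partons and so tests the interaction that produces the
DM~\cite{Carpenter}. ATLAS and CMS have searched for such mono-Higgs
events~\cite{ATLASmono,CMSmono}.

We study this signature in the singlet fermionic DM (SFDM) model~\cite{KLS},
in which a real singlet mixes with the Higgs field to form an SM-like scalar
$h_1$ and a mediator $h_2$. Carpenter {\it et al.}~\cite{Carpenter} noted
that, for light DM with a Higgs portal, the leading signal is Higgs-pair
production with one invisible decay. Banerjee, Batell and
Spannowsky~\cite{Banerjee} studied this final state with the pair cross
section as a free parameter. The closest work is that of Kim, Lee and
Nam~\cite{KLN}. They selected two light-SFDM points, A and B, consistent with
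relic-density, Higgs, flavor and direct-detection data, and obtained
mono-Higgs rates of $3.33$ and $1.43$~fb. They stressed that these results do
not amount to a model-wide bound.

Such a bound does not follow from the invisible Higgs width alone. The
$h_1h_2h_2$ coupling can vanish through a cancellation between two large
terms, and the $h_1h_1h_2$ coupling is then strongly enhanced. We show that
vacuum decay closes this direction. The vacuum structure of singlet models
has been analyzed in Refs.~\cite{Espinosa,Baek}, and absolute stability was
imposed in the light-DM scan of Ref.~\cite{Matsumoto}. Stability has also been
used to limit resonant Higgs-pair production~\cite{Chen} and the Higgs
self-coupling~\cite{DiLuzio}, while lifetime bounds on cubic couplings are
familiar from supersymmetry~\cite{Kusenko}. Our new results are the ceilings
on the mono-Higgs rate, inclusive and after cuts, and a thermal point that
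saturates the Higgs-pair ceiling. We perform no simulation. Cross sections
and efficiencies are normalized to published values.

The sum rules are derived in Sec.~II. In Sec.~III we bound the couplings that
enter them and construct stable benchmarks. Section~IV contains the ceilings
and their comparison with LHC searches, and Sec.~V concludes.

\section{The Model}

The dark sector consists of a Dirac fermion $\psi$ of mass $M_\psi$ and a real
scalar $S$, with the interaction $-g_S\bar\psi\psi S$. In the notation of
Ref.~\cite{KLN}, the potential is
\begin{equation}
V=-\mu^2H^\dagger H+\lambda_0(H^\dagger H)^2+\tfrac12M_S^2S^2
+(\lambda_1S+\lambda_2S^2)H^\dagger H
+\frac{\lambda_3}{3!}S^3+\frac{\lambda_4}{4!}S^4 .
\end{equation}
We write $S=v_s+s$ and $X=H^\dagger H-v_h^2/2=v_hh+h^2/2$. Up to a constant,
\begin{equation}
V=\lambda_0X^2+(as+\lambda_2s^2)X+\tfrac12\mu_s^2s^2
+\frac{\mu_3}{3!}s^3+\frac{\lambda_4}{4!}s^4 ,
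\label{eq:V}
\end{equation}
where $a=\lambda_1+2\lambda_2v_s$ and $\mu_3=\lambda_3+\lambda_4v_s$.
The mass eigenstates are $h_1=\cth h+\sth s$ and $h_2=-\sth h+\cth s$, with
$\sth$, $\cth$ and $\tth$ the sine, cosine and tangent of the mixing angle.
Their masses satisfy
\begin{equation}
\mu_h^2\equiv2\lambda_0v_h^2=M_1^2\cth^2+M_2^2\sth^2,\quad
\mu_s^2=M_1^2\sth^2+M_2^2\cth^2,\quad
av_h=(M_1^2-M_2^2)\sth\cth ,
\end{equation}
with $M_1=125$~GeV and $v_h=246$~GeV. Stationarity at $S=v_s$ gives
\begin{equation}
\mu_3=\frac{2\mu_s^2-2\lambda_2v_h^2}{v_s}+\frac{av_h^2}{v_s^2}
+\frac{\lambda_4v_s}{3}.
\label{eq:mu3}
\end{equation}
At fixed physical masses, $v_s$ enters observables only through $\mu_3$.

We consider the region
\begin{equation}
0.1\leq\frac{M_\psi}{\rm GeV}\leq10,\quad 2M_\psi<M_2\leq25~{\rm GeV},\quad
|\tth|\leq0.2,\quad|\lambda_2|\leq\pi,\quad0\leq\lambda_4\leq4\pi ,
\label{eq:domain}
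\end{equation}
with ${\rm BR}(h_2\to\psi\bar\psi)\simeq1$. This is the region scanned in
Ref.~\cite{KLN}, except that $v_s$ and $g_S$ are left free instead of being
fixed to $100$~GeV and $0.1$. As in that work, the scalar potential is treated
at tree level.

Let $c_{ijk}=\partial_i\partial_j\partial_kV$ at the vacuum, where
$\partial_i=\partial/\partial h_i$. Equation~\eqref{eq:V} gives
$\partial_h^3V=3\mu_h^2/v_h$ and $\partial_h^2\partial_sV=a$, both of which are
fixed by the masses and the mixing angle. We evaluate
$\partial_h^2\partial_1V$ and $\partial_h^2\partial_2V$ in the two bases, using
$\partial_h=\cth\partial_1-\sth\partial_2$, and find the sum rules
\begin{equation}
\begin{aligned}
\cth^2c_{111}-2\sth\cth c_{112}+\sth^2c_{122}&=\cth\,(2\mu_h^2+M_1^2)/v_h,\\
\cth^2c_{112}-2\sth\cth c_{122}+\sth^2c_{222}&=-\sth\,(2\mu_h^2+M_2^2)/v_h .
\end{aligned}
\end{equation}
With $r=M_2^2/M_1^2$ and $\xi=v_h/(3M_1^2\cth)$, their solution is
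\begin{equation}
\begin{aligned}
\frac{v_h\,c_{111}}{3M_1^2\,\cth}&=1-\tth^2-2\tth^4r
+\xi\,\tth^2\,(3c_{122}-2\tth c_{222}),\\
-\frac{v_h\,c_{112}}{3M_1^2\,\sth}&=\frac23+\frac r3(1+3\tth^2)
+\xi\,(\tth c_{222}-2c_{122}).
\end{aligned}
\label{eq:sum}
\end{equation}
No expansion in $\theta$ has been made. In the region~\eqref{eq:domain},
$r\leq0.04$ and $\xi\leq5.352\times10^{-3}~{\rm GeV}^{-1}$.
The same method applied to $\partial_h\partial_2^2V$, with
$\partial_h\partial_s^2V=2\lambda_2v_h$, gives
\begin{equation}
2\lambda_2v_h=\frac{c_{122}-\tth c_{222}}{\cth}
-\frac{\tth^2}{v_h}\left[\cth^2M_1^2+(2+\sth^2)M_2^2\right].
\label{eq:l2}
\end{equation}
It therefore suffices to bound $c_{122}$ and $c_{222}$.

\section{Constraints}

The invisible branching fraction $B_1$ of $h_1$ receives contributions from
\begin{equation}
\Gamma(h_1\to\psi\bar\psi)=\frac{g_S^2\sth^2M_1}{8\pi}
\Big(1-\frac{4M_\psi^2}{M_1^2}\Big)^{3/2},\qquad
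\Gamma(h_1\to h_2h_2)=\frac{c_{122}^2}{32\pi M_1}(1-4r)^{1/2}.
\end{equation}
We divide by the visible width, $\cth^2\times4.07$~MeV, and insert the
smallest phase-space factors allowed by Eq.~\eqref{eq:domain}. This gives
\begin{equation}
\frac{B_1}{1-B_1}\geq11.75\,\Big(\frac{g_S}{0.1}\Big)^2\tth^2
+\Big(\frac{c_{122}}{7.47~{\rm GeV}}\Big)^2 .
\end{equation}
Further invisible modes, such as $h_1\to3h_2$, preserve this inequality.
Following Ref.~\cite{KLN}, we impose the ATLAS limit
$B_1\leq0.107$~\cite{ATLASinv}. Then
\begin{equation}
|c_{122}|<2.6~{\rm GeV}
\label{eq:c122}
\end{equation}
for every $g_S$, and
\begin{equation}
(1-B_1)\,\tth^2\leq0.00911,\qquad|\tth|\leq0.101
\qquad\text{for }g_S\geq0.1 .
\label{eq:theta}
\end{equation}

We bound $c_{222}$ by requiring only that our vacuum be long-lived. Along the
line $h_1=0$, the potential is exactly
\begin{equation}
V=\tfrac12M_2^2h_2^2+\frac{c_{222}}{3!}h_2^3+\frac{c_{2222}}{4!}h_2^4,\qquad
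c_{2222}=\lambda_4\cth^4+12\lambda_2\sth^2\cth^2+6\lambda_0\sth^4<13.1 .
\label{eq:line}
\end{equation}
The decay rate per unit volume is proportional to $e^{-S_4}$, where $S_4$ is
the least bounce action~\cite{Coleman}. For a Euclidean configuration that
approaches the vacuum at infinity, let $K$ be its gradient action and
$U=\int d^4x\,V$. The action $S_4$ is the infimum of $K^2/(4|U|)$ over
configurations with $U<0$, for one scalar field~\cite{CGM} or
several~\cite{Blum}. Every such trial configuration thus bounds $S_4$ from
above.

We take $h_1=0$ and $h_2=-{\rm sgn}(c_{222})\,\phi\,e^{-x^2/\ell^2}$. Using
$\int d^4x\,e^{-nx^2/\ell^2}=\pi^2\ell^4/n^2$, we obtain
\begin{equation}
K=\frac{\pi^2}{2}\phi^2\ell^2,\qquad U=-\pi^2\ell^4\phi^4\,w,\qquad
w=\frac{|c_{222}|}{54\phi}-\frac{M_2^2}{8\phi^2}-\frac{c_{2222}}{384}.
\end{equation}
Hence $S_4\leq\pi^2/(16w)$ whenever $w>0$. The maximum of $w$ is at
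$\phi=27M_2^2/(2|c_{222}|)$, so that
\begin{equation}
S_4\leq\frac{729\pi^2/8}{c_{222}^2/M_2^2-(243/64)\,c_{2222}}
\label{eq:S4}
\end{equation}
whenever the denominator is positive. For a purely cubic potential the
numerator, $899$, is within $10\%$ of the numerical value $819$ implied by
Ref.~\cite{Adams}.

A lifetime longer than the age of the Universe needs
$S_4\gtrsim4\ln(M_2/H_0)\gtrsim380$, where $H_0$ is the Hubble constant.
We require only $S_4\geq300$, which leaves ample room for the prefactor.
For either sign of the denominator in Eq.~\eqref{eq:S4}, it follows that
\begin{equation}
c_{222}^2\leq(3.80\,c_{2222}+3.0)\,M_2^2,\qquad\text{and hence}\qquad
|c_{222}|<7.3\,M_2 .
\label{eq:c222}
\end{equation}
Equation~\eqref{eq:l2} then gives $|\lambda_2|<0.09$, less than $3\%$ of the
range in Eq.~\eqref{eq:domain}. We call a point of that region {\it allowed}
if $B_1\leq0.107$ and its vacuum is stable or long-lived in this sense.

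The vacuum was not among the constraints of Ref.~\cite{KLN}.
Table~\ref{tab:bench} shows the couplings of its two benchmarks, obtained from
Eqs.~\eqref{eq:V} and \eqref{eq:mu3}. The values of $c_{122}$ agree with the
published ones. For B, we find $c_{222}^2/M_2^2=640$ and $c_{2222}=3.76$, so
that
\begin{equation}
S_4\leq1.44\qquad\text{(benchmark B)}.
\end{equation}
Its decay has no exponential suppression, and the point is excluded.
Benchmark A satisfies Eq.~\eqref{eq:c222}. It is nevertheless a false vacuum,
because $c_{222}^2=0.246~{\rm GeV}^2$ exceeds
$3M_2^2c_{2222}=0.215~{\rm GeV}^2$, which makes Eq.~\eqref{eq:line} negative
for some $h_2$.

\begin{table}[!htb]
\centering
\setlength{\tabcolsep}{7pt}
\caption{Benchmarks A and B of Ref.~\cite{KLN} and our stable points A$'$
and B$'$, all with $g_S=0.1$. The values of
$(\tth,\,M_2/{\rm GeV},\,M_\psi/{\rm GeV})$ are $(0.001587,\,0.7316,\,0.3643)$
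for A and A$'$, and $(0.01614,\,5.581,\,2.621)$ for B and B$'$.
The Higgs-pair signal $W_{11}$ is defined in Eq.~\eqref{eq:signal}.}
\label{tab:bench}
\begin{tabular}{lrrrr}
\hline\hline
Quantity & A & A$'$ & B & B$'$\\
\hline
$v_s$ [GeV] & $100$ & $100$ & $100$ & $-33.8$\\
$\lambda_2$ & $0.004594$ & $0.005030$ & $-0.007344$ & $-0.002715$\\
$\lambda_4$ & $0.1336$ & $0.1643$ & $3.758$ & $3.758$\\
$\mu_3$ [GeV] & $-0.485$ & $0.010$ & $141.0$ & $0.04$\\
$c_{222}$ [GeV] & $-0.496$ & $-0.002$ & $141.2$ & $0.1$\\
$c_{122}$ [GeV] & $2.260$ & $2.475$ & $-1.32$ & $-1.32$\\
$B_1$ & $0.091$ & $0.107$ & $0.036$ & $0.036$\\
$W_{11}$ [fb] & $3.33$ & $3.85$ & $1.39$ & $1.39$\\
Vacuum & false & global & short-lived & global\\
\hline\hline
\end{tabular}
\end{table}

To construct stable points, we complete the square in $X$, in the spirit of
Ref.~\cite{Espinosa}:
\begin{equation}
V=\lambda_0\Big(X+\frac{as+\lambda_2s^2}{2\lambda_0}\Big)^2
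+\frac{M_1^2M_2^2}{2\mu_h^2}s^2+\frac{\bar\mu_3}{3!}s^3
+\frac{\bar\lambda_4}{4!}s^4 ,
\end{equation}
where $\bar\mu_3=\mu_3-3a\lambda_2/\lambda_0$ and
$\bar\lambda_4=\lambda_4-6\lambda_2^2/\lambda_0$. The vacuum is the global
minimum if
\begin{equation}
\bar\mu_3^2<3\bar\lambda_4M_1^2M_2^2/\mu_h^2 .
\label{eq:global}
\end{equation}
This requires $|\bar\mu_3|<0.51$~GeV for A$'$ and $|\bar\mu_3|<18.7$~GeV for
B$'$, while the actual values are about $0.002$ and $0.1$~GeV.

These points have the same $M_\psi$, $M_2$, $\theta$ and $g_S$ as A and B.
Those four parameters determine meson decays, scalar production at LEP,
nuclear scattering and annihilation into SM particles. The cubic couplings
enter only $\psi\bar\psi\to h_2h_2$ and channels with higher thresholds, apart
from a negligible effect of the $h_1$ width. Since $M_2>2M_\psi$, such
channels carry an extra Boltzmann factor below $e^{-2M_\psi/T}$, which is
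about $e^{-40}$ at freeze-out. Thus A$'$ and B$'$ inherit the relic abundances
$\Omega h^2=0.117$ and $0.121$ computed in Ref.~\cite{KLN}, with the same
hadronic and kinetic-equilibrium assumptions. They satisfy all the
constraints applied there.

\section{Signatures}

We adopt the signal definition and the leading-order (LO) gluon-fusion
normalization of Ref.~\cite{KLN}. With $\sigma_{1i}=\sigma(pp\to h_1h_i)$, the
rate for exactly one visible Higgs boson is
\begin{equation}
\sigma_{\rm monoH}=W_{11}+W_{12},\qquad
W_{11}=2B_1(1-B_1)\,\sigma_{11},\qquad W_{12}=(1-B_1)\,\sigma_{12}.
\label{eq:signal}
\end{equation}
For a selection $R$, let $e_R\in[0,1]$ be the probability that an event with
given scalar momenta and a given visible decay is accepted. At LO this
probability is independent of the scalar couplings. The selected cross
section is therefore a squared seminorm of the amplitude,
\begin{equation}
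\sigma(R)=\|\mathcal M\|_R^2\equiv\int d\Phi\;e_R\sum_{\rm hel}|\mathcal M|^2 ,
\end{equation}
where the positive measure $d\Phi$ contains the gluon densities, phase space
and symmetry factor. We omit $R$ for inclusive rates. The triangle inequality
for this seminorm controls the interference terms without an evaluation of
the loop integrals.

We begin with Higgs pairs. The SM amplitude is $\MB+\MT$, the sum of the box
and triangle graphs~\cite{Glover,Plehn}. Its cross section at $13$~TeV is
$\sigma_0=20.16$~fb, the value found in Ref.~\cite{KLN} at the negligible
mixing of benchmark A. The triangle alone gives $0.28\,\sigma_0$ at both $13$
and $14$~TeV~\cite{Carvalho,Buchalla}. We use $\|\MT\|^2\leq0.30\,\sigma_0$ to
allow for different scale and parton-density choices.

In the SFDM model the box is multiplied by $\cth^2$. In the triangle, the SM
coupling $3M_1^2/v_h$ is replaced by $\cth c_{111}-\rho\,\sth c_{112}$, where
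$\rho=(\hat s-M_1^2)/(\hat s-M_2^2)$ and $\sqrt{\hat s}$ is the partonic
energy. Inserting Eq.~\eqref{eq:sum} gives
\begin{gather}
\mathcal M_{11}=\cth^2\left[\MB+\MT-\tth^2D(\hat s)\,\MT\right],
\label{eq:M11}\\
D=1-\frac{2\rho}{3}+r\Big[2\tth^2-\frac\rho3(1+3\tth^2)\Big]
+\xi\big[(2-\rho)\,\tth c_{222}-(3-2\rho)\,c_{122}\big].\nonumber
\end{gather}
Above the pair threshold, $3/4\leq\rho<1$, so $1-2\rho/3$ lies between $1/3$
and $1/2$. The term proportional to $r$ lies between $-0.014$ and $0$. By
Eqs.~\eqref{eq:c122} and \eqref{eq:c222}, the modulus of the last term is at
most $\xi\,(1.25\times36.5+1.5\times2.6)~{\rm GeV}<0.266$. Therefore
$0<D<0.766$ at every allowed point and every energy.

Let $\epsilon_R$ be the efficiency of $R$ for SM Higgs pairs with one
invisible decay. Since $0.766\sqrt{0.30}<0.42$, the triangle inequality gives
\begin{equation}
\sigma_{11}(R)\leq\sigma_0\left(\cth^2\sqrt{\epsilon_R}+0.42\,\sth^2\right)^2
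\label{eq:pairR}
\end{equation}
for an arbitrary selection. For the inclusive rate, this and the reverse
inequality yield
\begin{equation}
(1-1.42\,\sth^2)^2\leq\sigma_{11}/\sigma_0\leq(1-0.58\,\sth^2)^2 .
\label{eq:pair}
\end{equation}
Mixing can thus only lower the Higgs-pair rate, and by at most $11\%$.
Because $B_1(1-B_1)$ increases up to $B_1=0.107$, we obtain
\begin{equation}
W_{11}\leq2\times0.107\times0.893\;\sigma_0=3.85~{\rm fb}.
\label{eq:W11}
\end{equation}

This ceiling is sharp. Point A$'$ has $B_1=0.107$ and
$\sth^2=2.5\times10^{-6}$, so it attains Eq.~\eqref{eq:W11} by the lower bound
in Eq.~\eqref{eq:pair}. If we reduce its $\lambda_2$ to zero at fixed
$\bar\mu_3$ and $\lambda_4$, Eq.~\eqref{eq:global} remains true and $W_{11}$
falls continuously to $1.2\times10^{-3}$~fb. Every intermediate rate thus
occurs with the same DM abundance and scattering cross section.

We turn to $h_1h_2$ production. The box, denoted by $\MB'$ for unequal masses,
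is multiplied by $-\sth\cth$, and the triangle contains
$\cth c_{112}-\rho\,\sth c_{122}$. Equation~\eqref{eq:sum} gives
\begin{equation}
\mathcal M_{12}=-\sth\cth\left[\MB'+k(\hat s)\,\MT\right],\qquad
k=\frac23+\frac r3(1+3\tth^2)+\xi\big[\tth c_{222}-(2-\rho)\,c_{122}\big].
\label{eq:M12}
\end{equation}
The vacuum constraint is essential here. Without it we could set $c_{122}=0$
at any $\lambda_2$, and Eq.~\eqref{eq:l2} would give
$k\simeq2/3-2.6\,\lambda_2$. At $|\lambda_2|=\pi$, the squared triangle would
be enhanced more than a hundredfold. At allowed points, however, $0<\rho<1$
and Eqs.~\eqref{eq:c122} and \eqref{eq:c222} imply
\begin{equation}
|k-2/3|\leq0.028+(0.0006+0.040\,|\tth|)\,M_2/{\rm GeV}.
\label{eq:k}
\end{equation}

We define $\Sigma=\sigma_{12}/(\sth^2\cth^2)$. The cross sections of
Ref.~\cite{KLN} correspond to $\Sigma_A=351$~fb and $\Sigma_B=163$~fb, and
Eq.~\eqref{eq:M12} gives $|k-2/3|<0.027$ at both points. The instability of B
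does not affect its use as a reference value of the LO integral.

Consider a mediator at least as heavy as a reference point, and compare the
two at equal $\hat s$, scattering angle and QCD scales. The function $\MT$ is
unchanged, and the phase-space factor
\begin{equation}
\beta=\frac1{\hat s}\sqrt{(\hat s-M_1^2)^2-2M_2^2(\hat s+M_1^2)+M_2^4}
\;\leq\;1-\frac{M_1^2}{\hat s}
\end{equation}
decreases with $M_2$. The top box changes by terms of order
$M_2^2/m_t^2\lesssim2\%$. We neglect these terms, as well as the $M_2$
dependence of the bottom box, which is suppressed by $m_b^2/\hat s$ up to
logarithms. To this accuracy,
\begin{equation}
\sqrt\Sigma\leq\sqrt{\Sigma_{\rm ref}}+\Delta k\,\|\MT\|,\qquad
\Delta k=0.055+(0.0006+0.040\,|\tth|)\,M_2/{\rm GeV},
\label{eq:Sigma}
\end{equation}
where the norm now uses the $h_1h_2$ measure.

The triangle describes the production and decay of an off-shell Higgs boson.
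Let $\sigma_h(m)$ be the LO gluon-fusion cross section for an SM-like scalar
of mass $m$, and suppose that $\sigma_h\leq\bar\sigma_h$ for
$m^2\geq\hat s_0$. Over this range of energies,
\begin{equation}
\|\MT\|^2=\frac{9M_1^4}{16\pi^2v_h^2}\int_{\hat s_0}d\hat s\,
\frac{\beta\,\sigma_h(\sqrt{\hat s})}{(\hat s-M_1^2)^2}
\leq0.01472\;\bar\sigma_h\,\ln\frac{\hat s_0}{\hat s_0-M_1^2}.
\label{eq:tri}
\end{equation}
For the inclusive rate, $\hat s_0=(M_1+M_2)^2$. For $m\geq M_1$, the largest
cross section is $\sigma_h(M_1)\simeq16$~pb~\cite{Anastasiou}, and we take
$\bar\sigma_h=25$~pb to cover its scale and parton-density dependence.
Table~\ref{tab:Sigma} lists the resulting bounds $\Sigma\leq\bar\Sigma$.

\begin{table}[!htb]
\centering
\setlength{\tabcolsep}{7pt}
\caption{Bounds from Eqs.~\eqref{eq:Sigma} and \eqref{eq:tri} for
$|\tth|\leq0.2$ and, in parentheses, for $|\tth|\leq0.101$. In each row,
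$\Delta k\,\|\MT\|$ is largest at the highest $M_2$.}
\label{tab:Sigma}
\begin{tabular}{llccc}
\hline\hline
$M_2$ [GeV] & Phase space & Reference &
$\Delta k\,\|\MT\|$ [fb$^{1/2}$] & $\bar\Sigma$ [fb]\\
\hline
$0.7316$--$5.581$ & inclusive & A & $3.11\ (2.44)$ & $480\ (450)$\\
$5.581$--$25$ & inclusive & B & $5.64\ (3.57)$ & $340\ (270)$\\
$\leq25$ & $\sqrt{\hat s}\geq290$~GeV & B & $2.35\ (1.49)$ & $230\ (205)$\\
\hline\hline
\end{tabular}
\end{table}

The total rate is at most $(1-B_1)(2B_1\sigma_0+\sth^2\cth^2\bar\Sigma)$.
This increases with $B_1$, since $2\sigma_0(1-2B_1)>31$~fb while
$\sth^2\cth^2\bar\Sigma<18$~fb. For any $g_S$ and $M_2\geq0.73$~GeV, we
therefore have
\begin{equation}
\sigma_{\rm monoH}\leq3.85~{\rm fb}+0.43~{\rm fb}\times\frac{\sth^2}{10^{-3}} .
\label{eq:total}
\end{equation}
For mixing no larger than that of benchmark B, the ceiling is $3.96$~fb,
within $3\%$ of the rate of A$'$. For $g_S\geq0.1$, Eq.~\eqref{eq:theta}
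eliminates the mixing angle and gives $W_{12}\leq0.00911\,\bar\Sigma$, or
\begin{equation}
\sigma_{\rm monoH}\leq8.0~{\rm fb},
\qquad\text{reduced to }6.3~{\rm fb}\text{ for }M_2\geq5.58~{\rm GeV}.
\label{eq:total2}
\end{equation}

For $0.2<M_2/{\rm GeV}<0.73$ there is additional soft emission, and we use one
flavor constraint. Above $\sqrt{\hat s}=M_1+10$~GeV, the phase space differs
from that of A by less than $1\%$, so the first row of Table~\ref{tab:Sigma}
applies. Below this energy the heavy-top limit gives
$\MB'\simeq-\frac13(\hat s/M_1^2-1)\MT$~\cite{Plehn}, so the box is small and
destructive. This region adds at most $0.7^2\|\MT\|^2\leq1040$~fb to $\Sigma$.
At these masses ${\rm BR}(B^+\to K^+h_2)\simeq0.4\,\sth^2$, and the searches
collected in Ref.~\cite{KLN} require $\sth^2$ to be below $10^{-4}$.
Then $W_{12}<0.16$~fb, and the $8.0$~fb ceiling extends to the whole
region~\eqref{eq:domain} with $g_S\geq0.1$.

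We now compare with the model-independent limits in the five $2b$ regions of
the ATLAS search~\cite{ATLASmono}, using $q_{b\bar b}=0.5824$ for the visible
branching fraction. The missing momentum does not depend on how the invisible
Higgs boson decays. Benchmark A therefore determines $\epsilon_R$, as the
ratio of its selected cross section~\cite{KLN} to its $b\bar b$ rate before
cuts, $1.939$~fb. Equation~\eqref{eq:pairR} is largest at $|\tth|=0.2$ and
gives the $h_1h_1$ column of Table~\ref{tab:atlas}. For every allowed point
and any $g_S$, Higgs pairs supply less than $4.3\%$ of the limit in each
region.

\begin{table}[!htb]
\centering
\setlength{\tabcolsep}{6pt}
\caption{LO ceilings on the selected $b\bar b+\met$ cross section in the
ATLAS $2b$ regions. The efficiencies and observed 95\% CL limits follow
Ref.~\cite{KLN}, for a Higgs-candidate mass of $90$--$150$~GeV. The
efficiencies are central values, with Monte Carlo errors of $8$, $7$, $23$,
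$31$ and $59\%$. The last two columns assume $g_S\geq0.1$. Daggered entries
use Eq.~\eqref{eq:hard}.}
\label{tab:atlas}
\begin{tabular}{lccccc}
\hline\hline
$\met$ [GeV] & $\epsilon_R$ & Limit [fb] & $h_1h_1$ [fb] & $h_1h_2$ [fb]
& Sum/limit\\
\hline
$150$--$200$ & $1.80\times10^{-2}$ & $3.26$ & $0.047$ & $1.09$ & $0.35$\\
$200$--$350$ & $2.45\times10^{-2}$ & $1.47$ & $0.062$ & $1.09$ & $0.78$\\
$350$--$500$ & $3.3\times10^{-3}$ & $0.326$ & $0.011$ & $0.0030^\dagger$ & $0.04$\\
$500$--$750$ & $6.8\times10^{-4}$ & $0.151$ & $0.0038$ & $0.0016^\dagger$ & $0.04$\\
$\geq750$ & $1.4\times10^{-4}$ & $0.050$ & $0.0017$ & $0.0012^\dagger$ & $0.06$\\
\hline\hline
\end{tabular}
\end{table}

For $h_1h_2$ in the first two regions, we use the cuts $m_T^b>170$ and
$200$~GeV on the two $b$ jets. Since $2p_b\cdot p_{h_2}\geq(m_T^b)^2$, they
imply $\sqrt{\hat s}>290$~GeV at parton level. Phase space at these energies
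is insensitive to a mediator lighter than that of B, so the last row of
Table~\ref{tab:Sigma} holds for all $M_2$. Accepting every such event gives
$q_{b\bar b}\times0.00911\times205~{\rm fb}=1.09$~fb.

The other three regions require $\sqrt{\hat s}>720$~GeV at LO. There
$\sigma_h<1$~pb~\cite{YR4}, and Eq.~\eqref{eq:tri} gives
$\|\MT\|\leq0.67~{\rm fb}^{1/2}$. We write the bracket in Eq.~\eqref{eq:M12}
as $(\MB'+\MT)+(k-1)\MT$, with $|k-1|<0.58$ by Eq.~\eqref{eq:k}. At leading
power in $M_1^2/p_T^2$ and $M_1^2/(4m_t^2)$, both at most $0.13$, the external
masses can be dropped from the box~\cite{XuYang}. The first term is then the
SM pair amplitude, without the identical-particle factor in the measure:
\begin{equation}
\sqrt{\Sigma(R)}\lesssim\sqrt{2\epsilon_R\sigma_0}+0.39~{\rm fb}^{1/2}.
\label{eq:hard}
\end{equation}
The first term is an approximation and not a strict bound. It would have to be
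about twenty times larger for any of the three regions to reach its limit.

All entries in the last column of Table~\ref{tab:atlas} are below one. The
same steps show that this remains true for $g_S<0.1$ if $\sth^2\leq0.01$.
The first two entries are loose, because they assign unit efficiency to
$h_1h_2$ events. They should be read as LO statements: the second would exceed
one for a QCD $K$ factor above $1.3$. The comparison also inherits the partial
detector treatment of Ref.~\cite{KLN} and is not a statistical recast.

In the CMS four-lepton search~\cite{CMSmono}, the branching fraction including
$\tau$ modes is $2.745\times10^{-4}$~\cite{YR4}. With unit efficiency,
Eq.~\eqref{eq:total2} allows at most $0.08$ signal events in
$35.9~{\rm fb}^{-1}$.

Equation~\eqref{eq:pairR} also applies to the $14$~TeV analysis of
Ref.~\cite{Banerjee}, where signal and background pass the same cuts. For SM
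pair production with $B_1=0.2$, that study finds $\epsilon_R=0.0144$, with
$298$ signal and $11231$ background events in $3~{\rm ab}^{-1}$. The Higgs-pair
signal at any allowed point is therefore at most
\begin{equation}
N_{11}\leq298\times\frac{0.107\times0.893}{0.2\times0.8}\,
\Big(\cth^2+\frac{0.42\,\sth^2}{\sqrt{0.0144}}\Big)^2\leq214 .
\end{equation}
With the background held fixed, this is a $1.9\%$ excess, or $2.0$ standard
deviations before systematic errors. It falls to $0.8$ standard deviations if
invisible-decay searches reach $B_1<3.8\%$, the projection quoted in
Ref.~\cite{KLN}. These numbers do not include $h_1h_2$ production.

\section{Concluding Remarks}

We have extended the benchmark description of mono-Higgs production in light
SFDM to bounds on the whole parameter region. The argument combines two exact
sum rules with the invisible Higgs width and a variational bound on vacuum
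decay. The largest possible Higgs-pair signal is $3.85$~fb at LO, and a thermal
relic with a globally stable vacuum attains it. Associated mediator production
is limited by Eq.~\eqref{eq:total}. For $g_S\geq0.1$, which includes the entire
scan of Ref.~\cite{KLN}, the total is below about $8$~fb. The ceilings do not
depend on the hadronic form factors or the thermal history that affect the
relic abundance. Vacuum decay also excludes benchmark B of Ref.~\cite{KLN},
although a stable point with the same DM properties exists.

The Higgs-pair bound needs no approximation beyond LO production and the
tree-level potential. The $h_1h_2$ bound further neglects small mass
corrections to the box, and we have not shown it to be sharp. It does not
settle the two lowest ATLAS regions when $g_S<0.1$ and $\sth^2>0.01$.
Direct detection and the Higgs signal strength~\cite{ATLAScomb}, which we have
not imposed, can only lower the ceilings. Within this accuracy, a mono-Higgs
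excess well above them could not be attributed to light SFDM.

\end{document}
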